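\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\X}{\mathbb X}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\ud}{\underline d}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Metric spaces with tangents unique up to similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In any geodesic metric space, outside a $\sigma$-porous set, the following holds: if the blow-ups at a point are precompact and the tangents agree up to scale, base point, and arbitrarily small distortion, then the tangent is unique and is a Carnot group. The biLipschitz version of this statement is false. We construct a doubling geodesic space that is self-similar and uniformly biLipschitz homogeneous, but is not a manifold.
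\end{abstract}

\maketitle

\section{Introduction}

This paper studies how much the tangents of a metric space may differ from one another while still being forced to be groups. Le Donne proved in \cite[Theorem 1.2]{LD} that if a geodesic space with a doubling measure has a single tangent at almost every point, then almost all of these tangents are sub-Finsler Carnot groups. Le Donne and Nicolussi Golo \cite[Theorem 1.6]{LDNG} treated non-geodesic spaces, where more general Lie groups with dilations appear. Both theorems require a doubling measure and uniqueness up to pointed isometry. We remove the measure, and we compare tangents only after forgetting their scale and their base point, allowing an arbitrarily small distortion. We then disprove the natural next statement, in which a fixed distortion is allowed.

The starting point is Preiss's principle that tangents of tangents are tangents \cite{Preiss}. It was transferred to spaces with a doubling measure in \cite[Theorem 1.1]{LD}, and versions for measured tangents are in \cite{GMR,Bate}. For metric tangents it is in fact a statement about porosity. A subset $A$ of a metric space $X$ is \emph{porous} if for each $a\in A$ there are $c>0$ and points $x_i\to a$, $x_i\ne a$, such that $B(x_i,c\,d(x_i,a))\cap A=\emptyset$. A countable union of porous sets is \emph{$\sigma$-porous}.

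We write $\rho X=(X,\rho d)$. The set $\Tan(X,x)$ of \emph{tangents} at $x$ consists of the proper pointed spaces, up to pointed isometry, that are Gromov--Hausdorff limits of $(\rho_iX,x)$ for some $\rho_i\to\infty$.

\begin{theorem}\label{porous}
Every metric space $X$ contains a $\sigma$-porous set $E$ with the following property. If $x\in X\setminus E$, $(Y,y)\in\Tan(X,x)$ and $y'\in Y$, then
$$(Y,y')\in\Tan(X,x)\qquad\text{and}\qquad\Tan(Y,y')\subseteq\Tan(X,x).$$
\end{theorem}

The set $E$ is meager. It is also negligible for every doubling measure, by the Lebesgue density theorem, since no point of a porous set is a density point of its closure.

We say that $X$ has \emph{precompact blow-ups} at $x$ if every sequence $\rho_i\to\infty$ has a subsequence along which $(\rho_iX,x)$ converges to a tangent. In a doubling space this holds at every point. A bijection $f$ between metric spaces is a \emph{$K$-similarity with ratio $\lambda>0$} if
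$$\lambda\, d(a,b)\le d(f(a),f(b))\le K\lambda\, d(a,b)\qquad\text{for all }a,b.$$
The two spaces are then \emph{$K$-similar}. They are \emph{similar} if they are $1$-similar, and \emph{almost similar} if they are $K$-similar for every $K>1$. Base points play no role in these definitions, and the ratio may depend on $K$.

\begin{theorem}\label{main}
Let $X$ be a geodesic metric space and let $E$ be the $\sigma$-porous set of Theorem \ref{porous}. Let $x\in X\setminus E$ be a point with precompact blow-ups at which any two tangents are almost similar. Then $\Tan(X,x)$ has exactly one element, and this element is a sub-Finsler Carnot group.
\end{theorem}

Here a \emph{Carnot group} is a connected, simply connected Lie group with Lie algebra $V_1\oplus\dots\oplus V_s$, where $[V_1,V_j]=V_{j+1}$ and $V_{s+1}=0$. It is \emph{sub-Finsler} when it carries the left-invariant path distance determined by $V_1$ and by a norm on $V_1$. The boundary of a half-plane shows that an exceptional set is needed.

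One would like to go further: if all tangents are uniformly biLipschitz equivalent, are they biLipschitz equivalent to a Carnot group? This fails at every point of the next example, and it fails already topologically. A space is \emph{$K$-biLipschitz homogeneous} if any point can be sent to any other by a $K$-biLipschitz self-homeomorphism. A \emph{dilation} is a $1$-similarity of a space onto itself with ratio different from $1$.

\begin{theorem}\label{example}
There are a proper geodesic space $\X$, carrying a doubling measure, and a constant $K$ such that the following hold.
\begin{enumerate}
\item $\X$ is $K$-biLipschitz homogeneous and admits a dilation.
\item Every tangent of $\X$, at every point, is $K$-biLipschitz equivalent to $\X$.
\item Every non-empty open subset of $\X$ contains a loop that is not null-homotopic in $\X$. No isometrically homogeneous metric space is homeomorphic to $\X$.
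\end{enumerate}
\end{theorem}

The space $\X$ is a fibre product of branched double covers of the plane, one for each scale. Doubling sheets at all scales goes back to Laakso \cite{Laakso}; see also Cheeger--Kleiner \cite{CK} and, for square complexes, Schioppa \cite{Schioppa}. Jakobsche \cite{Jak} proved the topological homogeneity of related inverse limits of manifolds. The new point here is the uniform biLipschitz bound. We obtain it from piecewise integral linear maps, of the kind familiar from Thompson's group $T$ \cite{CFP}, which preserve the branch sets of all finer scales at once.

\subsection{Other consequences}
Theorem \ref{main} comes from a statement that needs no geodesics and allows infinitely many different tangents.

\begin{theorem}\label{general}
Let $X$ be a metric space, let $E$ be as in Theorem \ref{porous}, and let $x\in X\setminus E$ be a point with precompact blow-ups.
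\begin{enumerate}
\item Assume that for each $K>1$ there is a countable family of spaces such that every tangent at $x$ is $K$-similar to one of them. Then some tangent at $x$ is isometrically homogeneous. If $X$ is geodesic, some tangent at $x$ is a sub-Finsler Carnot group.
\item If any two tangents at $x$ are almost similar, then all of them are isometrically homogeneous.
\item If the tangents at $x$ are connected and pairwise similar, then each of them is a simply connected nilpotent Lie group with a left-invariant distance for which some automorphism is a dilation.
\end{enumerate}
\end{theorem}

Thus, outside a $\sigma$-porous subset of a doubling geodesic space, each point has either a Carnot group among its tangents or uncountably many pairwise non-similar tangents. Snowflaking $\X$ shows that no fixed distortion can be allowed in Theorem \ref{general}(2).

\begin{corollary}[of Theorem \ref{example}]\label{sharp}
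For every $K>1$ there is a proper metric space with a doubling measure such that any two of its tangents are $K$-similar, and none is homeomorphic to an isometrically homogeneous space.
\end{corollary}

Theorem \ref{example} also marks the limit of two earlier results. In \cite{LD} it is shown that the tangents of a locally biLipschitz homogeneous space with a doubling measure are biLipschitz equivalent to a homogeneous manifold, provided that the tangents at one point are related by a uniformly biLipschitz family of maps that is closed under composition. The space $\X$ shows that closure under composition cannot be omitted. In \cite{LDchar}, sub-Finsler Carnot groups are characterized as the locally compact, geodesic, isometrically homogeneous spaces with a dilation. The space $\X$ shows that uniform biLipschitz homogeneity does not give such a characterization, even up to homeomorphism.

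Our example says nothing about biLipschitz homogeneous geodesic distances on manifolds, which are the subject of \cite{LDbilip}. Moreover, its constant $K$ is very large, and the spaces of Corollary \ref{sharp} are not geodesic. We leave the following open.

\begin{question}
Is there $K>1$ such that, in every doubling geodesic space whose tangents are pairwise $K$-similar, the tangents are manifolds?
\end{question}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Limits of pointed spaces}

For pointed metric spaces, let $\ud((Y,y),(Z,z))$ be the infimum of those $\epsilon\in(0,1/2)$ for which the two distances extend to $Y\sqcup Z$ so that $d(y,z)<\epsilon$ and each of the balls $B_Y(y,1/\epsilon)$, $B_Z(z,1/\epsilon)$ lies in the $\epsilon$-neighborhood of the other space. If there is no such $\epsilon$, the value is $1/2$. Let $\M$ be the set of pointed isometry classes of proper pointed spaces. We use the following standard facts; see \cite{Gromov,BBI,Herron}.

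\begin{itemize}
\item[(F1)] The function $\ud$ satisfies the triangle inequality and describes pointed Gromov--Hausdorff convergence. On $\M$ it is a separable distance. Moreover, $\ud((Y,y),(Y,y'))\le d(y,y')$.
\item[(F2)] If $(Y_i,y_i)\to(Y,y)$, $y'\in Y$ and $\rho>0$, then there are $y_i'\in Y_i$ with $d(y_i,y_i')\to d(y,y')$ and $(\rho Y_i,y_i')\to(\rho Y,y')$.
\item[(F3)] (Arzel\`a--Ascoli.) Let $Y,Z$ be proper and $(Y_i,y_i)\to(Y,y)$. Let $f_i:Y_i\to Z$ be $K_i$-similarities with ratios $\lambda_i$, where $K_i\to K$, $\lambda_i\to\lambda>0$ and $f_i(y_i)\to z$. Then there is a $K$-similarity $f:Y\to Z$ with ratio $\lambda$ and $f(y)=z$.
\item[(F4)] A proper limit of geodesic spaces is geodesic.
\end{itemize}

We also use two structure theorems. The first combines work of Gleason, Montgomery--Zippin, Berestovski\u\i, Mitchell and Margulis--Mostow; see \cite[Section 2]{LDchar}. Recall that doubling spaces have finite topological dimension.

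\begin{theorem}\label{GMZ}
Let $Y$ be a connected, locally connected, locally compact, isometrically homogeneous metric space of finite topological dimension. Then $Y$ is a manifold. If $Y$ is also geodesic, then at each point it has a sub-Finsler Carnot group as its tangent.
\end{theorem}

\begin{theorem}[{\cite[Theorem D and the discussion after it]{CKLNO}}]\label{dil}
A connected, locally compact, isometrically homogeneous metric space that admits a dilation is isometric to a simply connected nilpotent Lie group with a left-invariant distance for which some automorphism is a dilation.
\end{theorem}

\section{Proofs of the results}

\subsection{Proof of Theorem \ref{porous}}
We decompose the bad set as in \cite{Preiss,LD}, and observe that each piece is porous. Let $(W_l)_{l\in\N}$ be dense in $\M$. For $l,n\in\N$, let $A_{l,n}$ be the set of $a\in X$ such that
\begin{itemize}
\item[(a)] $\ud((Y,y'),W_l)<1/n$ for some $(Y,y)\in\Tan(X,a)$ and some $y'\in Y$;
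\item[(b)] $\ud((\rho X,a),W_l)\ge3/n$ for all $\rho>n$.
\end{itemize}
Let $E$ be the union of these sets.

To see that $A_{l,n}$ is porous, take $a\in A_{l,n}$, take $Y,y,y'$ as in (a), and let $(\rho_iX,a)\to(Y,y)$ with $\rho_i\to\infty$. By (b) we have $y'\ne y$. By (F2) there are $x_i\in X$ with
$$(\rho_iX,x_i)\to(Y,y')\qquad\text{and}\qquad\rho_id(x_i,a)\to d(y,y')>0.$$
For large $i$ and all $x\in B(x_i,1/(n\rho_i))$, fact (F1) gives $\ud((\rho_iX,x),W_l)<3/n$. Hence this ball misses $A_{l,n}$. Its radius is comparable to $d(x_i,a)$, as required.

Now suppose that $(Y,y)\in\Tan(X,x)$ and $(Y,y')\notin\Tan(X,x)$. Then there is $n$ such that $\ud((\rho X,x),(Y,y'))\ge4/n$ for all $\rho>n$. Choosing $W_l$ at distance less than $1/n$ from $(Y,y')$, we find $x\in A_{l,n}\subseteq E$. This proves the first assertion. The second follows because $\Tan(X,x)$ is closed in $\M$ and stable under rescaling.\qed

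\subsection{Some facts on minimal families of spaces}
A set $\T\subseteq\M$ is \emph{invariant} if $(\rho Y,y')\in\T$ whenever $(Y,y)\in\T$, $\rho>0$ and $y'\in Y$. The complement of an invariant set is invariant. We call $\T$ \emph{minimal} if it is minimal among non-empty compact invariant sets. By Zorn's lemma, every non-empty compact invariant set contains a minimal one.

The members of a compact invariant set are doubling. Indeed, the number of balls of radius $1/2$ needed to cover the unit ball at the base point is locally bounded on $\M$, and invariance extends the resulting bound to all centers and radii.

\begin{proposition}\label{cocompact}
Let $\T$ be minimal and $K\ge1$. Assume that every member of $\T$ is $K$-similar to one of countably many spaces $Z_l$. Then for each $(Y,y_0)\in\T$ there is $C$ with the following property. For all $y,y'\in Y$ and $r,r'>0$, there is a $K^2$-similarity $h:Y\to Y$ with ratio in $[r'/(Cr),Cr'/r]$ and with $d(h(y),y')\le Cr'$.
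\end{proposition}

\begin{proof}
We may assume that each $Z_l$ is proper. Fix $z_l\in Z_l$. Let $F_{l,n}$ be the set of $(Y,y)\in\T$ that admit a $K$-similarity $f:Y\to Z_l$ with ratio in $[1/n,n]$ and with $d(f(y),z_l)\le n$. These sets cover $\T$ and are closed by (F3). By Baire's theorem, for some $l$ the open set
$$V=\bigcup_n\operatorname{int}_\T F_{l,n}$$
is non-empty.

We claim that $V$ is invariant. Let $(Y,y)\in\operatorname{int}_\T F_{l,n}$, $\rho>0$ and $y'\in Y$. Consider any sequence $(Y_i,y_i')\to(\rho Y,y')$ in $\T$. By (F2) there are $y_i\in Y_i$ with $(\rho^{-1}Y_i,y_i)\to(Y,y)$ and $\rho^{-1}d(y_i,y_i')\to d(y,y')$. For large $i$ we have $(\rho^{-1}Y_i,y_i)\in F_{l,n}$. The same maps show that $(Y_i,y_i')\in F_{l,n'}$ for large $i$, provided that
$$n'\ge\max\{n\rho,\ n/\rho,\ n+Kn(d(y,y')+1)\}.$$
This bound does not depend on the sequence, so $(\rho Y,y')\in\operatorname{int}_\T F_{l,n'}$.

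Minimality gives $V=\T$, and compactness gives $\T=F_{l,N}$ for some $N$. Apply this to $(r^{-1}Y,y)$. We get a $K$-similarity $f_{y,r}:Y\to Z_l$ with ratio in $[1/(Nr),N/r]$ and with $d(f_{y,r}(y),z_l)\le N$. Then $h=f_{y',r'}^{-1}\circ f_{y,r}$ works with $C=2KN^2$.
\end{proof}

\begin{corollary}\label{homog}
If $K>1$ in Proposition \ref{cocompact}, then $Y$ is $K^5$-biLipschitz homogeneous.
\end{corollary}

\begin{proof}
For $j\in\Z$, let $E_j$ be the set of images of $y_0$ under the $K^2$-similarities of $Y$ with ratio in $[K^j,K^{j+1}]$. It is closed by (F3). Letting $r=r'\to0$ in Proposition \ref{cocompact} and using (F3), we see that every point is the image of $y_0$ under a $K^2$-similarity with ratio in $[1/C,C]$. So finitely many $E_j$ cover $Y$, and one of them contains a ball $B$. The maps defining $E_j$ multiply distances by factors in $[K^j,K^{j+3}]$. Hence any two points of $B$ are related by a $K^3$-biLipschitz homeomorphism of $Y$.

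Given $y,y'\in Y$, Proposition \ref{cocompact} with $r=1$ and $r'$ small provides a $K^2$-similarity $h$ with $h(y),h(y')\in B$. If $f$ is $K^3$-biLipschitz and sends $h(y)$ to $h(y')$, then $h^{-1}fh$ is $K^5$-biLipschitz and sends $y$ to $y'$.
\end{proof}

\subsection{Proof of Theorems \ref{general} and \ref{main}}
Since the blow-ups at $x$ are precompact, $\Tan(X,x)$ is non-empty and compact. It is invariant because $x\notin E$. Choose a minimal subset $\T$ of it and a member $Y$ of $\T$.

Under the assumption of (1), Corollary \ref{homog} applies for every $K>1$. By (F3), $Y$ is isometrically homogeneous. If $X$ is geodesic, then $Y$ is proper, geodesic and doubling. By Theorem \ref{GMZ}, it has a sub-Finsler Carnot group $\G$ as a tangent, and $\G\in\Tan(X,x)$ by Theorem \ref{porous}.

The assumption of (2) implies that of (1). Each tangent is then $K$-similar to the homogeneous space $Y$, and hence $K$-biLipschitz homogeneous, for every $K>1$. By (F3) it is isometrically homogeneous.

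Under the assumption of (3), Proposition \ref{cocompact} applies with $K=1$. Taking $r'/r$ small gives a dilation of $Y$, and therefore of every tangent. We conclude by (2) and Theorem \ref{dil}.

Finally, in the setting of Theorem \ref{main}, part (1) gives a sub-Finsler Carnot group $\G\in\Tan(X,x)$. Let $(Z,z)$ be any tangent at $x$. For each $K>1$ there is a $K$-similarity $Z\to\G$. After composing it with a dilation and a left translation of $\G$, we may assume that it has ratio $1$ and sends $z$ to the identity element. Letting $K\to1$ in (F3) gives a pointed isometry.\qed

\subsection{Construction of the space $\X$}
We use the maximum norm $|\cdot|$ for all distances and lengths in $\R^2$. Let $\Gamma=GL_2(\Z)\ltimes\Z^2$ act affinely on $\R^2$. Call a bijection of $\R^2$ \emph{integral} if it sends each point into its own $\Gamma$-orbit. Integral bijections form a group and preserve every $\Gamma$-invariant set. A \emph{lattice path} is a sequence in $\Z^2$ whose consecutive terms differ by $\pm e_1$ or $\pm e_2$. We fix
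$$S=36,\qquad L=9\cdot16^{S+2},\qquad m\in4\N\ \text{ with }\ m\ge\max\{100S,2L\}.$$

\begin{lemma}\label{push}
For each lattice path $v_0,\dots,v_n$ there is an integral $16^n$-biLipschitz homeomorphism $T$ of $\R^2$ such that $T(z)=z+v_n-v_0$ if $|z-v_0|\le8$, and $T(z)=z$ if $|z-v_i|>S$ for all $i$.
\end{lemma}

\begin{proof}
By composition and symmetry it is enough to treat the path $0,e_1$. Let $\varphi(t)=t$ for $|t|\le9$ and $\psi(t)=1$ for $|t|\le17$. Let both functions vanish for $|t|\ge18$, and extend them affinely to the remaining intervals. The shears
$$H(u,t)=(u+\varphi(t),t),\qquad V(u,t)=(u,t+\psi(u))$$
are integral and $2$-biLipschitz. Put $T=HVH^{-1}V^{-1}$. If $|u|,|t|\le8$, its four factors act as
$$(u,t)\mapsto(u,t-1)\mapsto(u-t+1,t-1)\mapsto(u-t+1,t)\mapsto(u+1,t).$$
If $|t|>S$, the factors $H^{\pm1}$ act trivially, and if $|u|>S$, the factors $V^{\pm1}$ do. In both cases $T(u,t)=(u,t)$.
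\end{proof}

For $k\in\Z$ set
$$P_k=m^{-k}\bigl(\tfrac12\Z^2\setminus\Z^2\bigr).$$
Every point of the plane is within $m^{-k}/2$ of $P_k$. Since $m$ is even, $P_j\subseteq m^{-k}\Z^2$ for $j<k$, so the sets $P_k$ are pairwise disjoint. For $k\ge0$ the set $P_k$ is $\Gamma$-invariant.

Let $U$ be a surface homeomorphic to $\R^2$, and let $Q\subset U$ be closed and discrete. The group $H_1(U\setminus Q)$ is freely generated by small loops around the points of $Q$. So, up to isomorphism, there is exactly one double cover of $U$ branched precisely over $Q$. This gives the following lifting property.
\begin{itemize}
\item[(L)] Let $h$ be a homeomorphism of $U$ that preserves $Q$ and is the identity outside a closed disc $D\subset U$. Then $h$ lifts to a homeomorphism of the cover that is the identity over $U\setminus D$.
\end{itemize}
Indeed, a lift exists by uniqueness of the cover. Over the connected set $U\setminus(D\cup Q)$ it is either the identity or the covering involution, and in the second case we compose it with that involution.

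Let $\pi_k:\Sigma_k\to\R^2$ be the double cover branched over $P_k$, with the length distance $d_k$ lifted from the plane. Fix $o_k\in\pi_k^{-1}(0)$. The cover is trivial over $\{|z|<m^{-k}/2\}$, and we call the sheet containing $o_k$ \emph{central}.

Let $\X$ be the set of sequences $x=(x_k)_{k\in\Z}$, with $x_k\in\Sigma_k$, such that all $x_k$ lie over one point $\pi(x)\in\R^2$ and $x_k$ is in the central sheet for all sufficiently negative $k$. Put $o=(o_k)$. A \emph{path} is a map $\gamma$ from a compact interval to $\X$ whose coordinates are continuous. Its \emph{length} is the length of $\pi\circ\gamma$. A segment starting at $\pi(x)$ can be lifted, coordinate by coordinate, to a path starting at $x$. Let $d(x,y)$ be the infimum of the lengths of the paths from $x$ to $y$.

\begin{lemma}\label{basic}
The function $d$ is a distance with the following properties.
\begin{enumerate}
\item If $\pi(x)=\pi(y)$ and $x_j=y_j$ for all $j<k$, then $d(x,y)\le2m^{-k}$.
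\item $\X$ is proper and geodesic. On bounded sets, convergence is coordinatewise convergence. Every curve has the same length as its projection.
\item There is a dilation $\delta$ of ratio $1/m$ with $\delta(o)=o$ and $\pi\circ\delta=\pi/m$.
\item For each $x$ there is an isometry $\iota$ of $\X$ with $d(\iota(x),o)=|\pi(x)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
To switch the $j$-th coordinate of $x$, lift a shortest segment from $\pi(x)$ to $P_j$ and then retrace it, using the other lift in the $j$-th coordinate only. This has length at most $m^{-j}$. Do this, in increasing order, for all $j$ with $x_j\ne y_j$. The concatenation extends to a path ending at $y$, of length at most $\sum_{j\ge k}m^{-j}$. This proves (1). Lifting a segment and using (1) shows that $d$ is finite. Since $d(x,y)\ge d_k(x_k,y_k)$ for all $k$, it is a distance.

Let $(x^n)$ be a bounded sequence. There is $k_0$ such that $x^n_k$ is central for all $n$ and all $k<k_0$. Hence a subsequence converges coordinatewise to some $x\in\X$. Lift the segment from $\pi(x^n)$ to $\pi(x)$, starting at $x^n$, and call its endpoint $y^n$. Along the subsequence, $d(x^n,y^n)\to0$. Since the fibres of each $\pi_j$ are finite, for every $k$ we eventually have $y^n_j=x_j$ for all $j<k$. By (1), $d(y^n,x)\to0$. This proves properness and the statement on convergence. The same lifting and (1) show that paths are bounded, so paths are exactly the continuous curves. As $\pi$ is $1$-Lipschitz, the definition of $d$ shows that the $d$-length of a curve is the length of its projection. So $\X$ is a proper length space, and (2) follows.

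The map $z\mapsto z/m$ lifts to homeomorphisms $(\Sigma_k,o_k)\to(\Sigma_{k+1},o_{k+1})$, and these define $\delta$. Finally, applying the covering involutions in a set of coordinates that is bounded below is an isometry of $\X$. These isometries are transitive on each fibre of $\pi$. One of them sends $x$ to the endpoint of a lift, starting at $o$, of the segment $[0,\pi(x)]$. This gives (4).
\end{proof}

Since $\X$ is geodesic, a homeomorphism of $\X$ is $K$-biLipschitz as soon as it changes lengths of curves by a factor between $1/K$ and $K$. This can be checked locally. We say that a homeomorphism is a \emph{local isometry at} a point if it preserves distances in a neighborhood of that point. We also record the following.
\begin{itemize}
\item[(T)] Let $g$ be a homeomorphism of $\X$ such that $\pi\circ g-\pi$ is constant on $B(x,\rho)$. Then $g$ is a local isometry at each point of this ball, it maps the ball into $B(g(x),\rho)$, and $d(g(y),g(x))\ge\min\{d(y,x),\rho\}$ for all $y\in\X$.
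\end{itemize}
Indeed, $g$ preserves the lengths of the curves in the ball. For the last inequality, pull back a geodesic from $g(x)$ to $g(y)$ and follow it until it ends or leaves the ball.

\subsection{Moving a point by one scale}
The next proposition is the key step. Its second case rests on the fact that a branch point can be flattened by a map that respects all the finer branch sets.

\begin{proposition}\label{step}
There is $K_0$ such that, for each $x\in\X$ with $|\pi(x)|\le m$, there is a $K_0$-biLipschitz homeomorphism $g$ of $\X$ with the following properties:
\begin{enumerate}
\item $|\pi(g(x))|\le1/2$;
\item $g(y)=y$ if $d(y,x)>6m$;
\item $d(g(y),g(x))\ge\min\{d(y,x)/L,7\}$ for all $y\in\X$;
\item $g$ is a local isometry at $y$ if $d(y,x)<|\pi(g(x))|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $s=\dist(\pi(x),\Z^2)\le1/2$. We shall have $|\pi(g(x))|=s$.

The square $U=\{|z|<2m\}$ misses $P_k$ for $k\le-2$, so these covers are trivial over $U$. Let $W$ be the set of $y\in\pi^{-1}(U)$ such that $y_k$ and $x_k$ lie in the same sheet over $U$ for all $k\le-2$. This set is open and closed in $\pi^{-1}(U)$. By Lemma \ref{basic}, its diameter is at most $4m+2m$, and it is homeomorphic to the fibre product over $U$ of the covers $\pi_k^{-1}(U)$, $k\ge-1$. A homeomorphism of $W$ that is the identity over the complement of a compact subset of $U$ extends by the identity to a homeomorphism of $\X$. Our maps will be of this form, which gives (2).

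\smallskip
\emph{Case 1: $\dist(\pi(x),P_{-1})>S+1$.} For later use, we allow in this case any $x\in W$ with $|\pi(x)|\le m+S+2$. Let $v\in\Z^2$ be a lattice point nearest to $\pi(x)$. Both $v$ and $0$ belong to
$$\Lambda=\{w\in\Z^2:\ |w|\le5m/4,\ \dist(w,P_{-1})>S\}.$$
Since $P_{-1}\subset\frac m2\Z^2$ and $m\ge100S$, the set $\Lambda$ is a square grid with some small squares removed, and these are far from each other and from the boundary. So there is a lattice path in $\Lambda$ from $v$ to $0$ with at most $9m^2$ steps.

Let $T$ be the map that Lemma \ref{push} assigns to this path. It is the identity outside a closed square contained in $U$. It fixes each point of $P_{-1}$, and it preserves $P_k$ for $k\ge0$ because it is integral. Lift it by (L) to each $\pi_k^{-1}(U)$, $k\ge-1$. The lifts define a homeomorphism of $W$, which extends by the identity to a homeomorphism $g$ of $\X$. On $W$ we have $\pi\circ g=T\circ\pi$, so $g$ is $16^{9m^2}$-biLipschitz. Moreover,
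\begin{equation}\label{transl}
\pi\circ g=\pi-v\qquad\text{on }B(x,7).
\end{equation}
Hence $|\pi(g(x))|=s$, and (T) gives (3) and (4).

\smallskip
\emph{Case 2: $|\pi(x)-p|\le S+1$ for some $p\in P_{-1}$.} We first move $x$ away from the branch point, with a distortion that does not depend on $m$. Note that $p\in\Z^2$ and $|p|\le m$. Put $\xi=(\xi_1,\xi_2)=\pi(x)-p$. We assume $\xi_1\ge|\xi_2|$; otherwise we rotate the construction below by a multiple of a right angle. Then $s\le|\xi|=\xi_1$.

Let $q:C\to\R^2$ be the double cover branched only over the origin. It consists of eight quadrants, arranged cyclically. The square $U'=\{|z-p|<m/2\}\subset U$ contains no other point of $P_{-1}$. So we may identify $\pi_{-1}^{-1}(U')$ with $C'=\{c\in C:|q(c)|<m/2\}$ in such a way that $\pi_{-1}=p+q$. Of the two closed half-planes of $C$ over $\{z_1\ge0\}$, let $C^+$ be one that contains $x_{-1}$.

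We define a homeomorphism $\Phi:C\to\R^2$. On $C^+$ let $\Phi=q$. The other six quadrants are bounded by seven rays. Send the unit vectors of these rays, in counterclockwise order, to
$$(0,1),\ (-1,2),\ (-1,1),\ (-1,0),\ (-1,-1),\ (-1,-2),\ (0,-1),$$
and extend linearly on each quadrant. Consecutive vectors in this list have determinant $1$, and the six cones that they span tile the left half-plane. So $\Phi$ is a homeomorphism, and on each quadrant $\Phi=A\circ q$ with $A\in SL_2(\Z)$ and $\|A\|,\|A^{-1}\|\le3$. Therefore $\Phi^{\pm1}$ multiply lengths by at most $3$, and
$$\Phi(q^{-1}(P_k))=P_k\qquad\text{for all }k\ge0.$$

Let $w$ be a lattice point nearest to $\xi$, so that $|w|\le S+1$. Let $T'$ be the map that Lemma \ref{push} assigns to the path $w,w+e_1,\dots,w+(S+2)e_1$, and put
$$h=\Phi^{-1}\circ T'\circ\Phi.$$
This map is the identity outside the closed disc $D=\Phi^{-1}(\{|z|\le3S+3\})$, which lies in $C'$ because $9S+9<m/2$. It preserves $q^{-1}(P_k)$ for $k\ge0$, and $h^{\pm1}$ multiply lengths by at most $9\cdot16^{S+2}=L$.

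For $k\ge0$ consider the pullback
$$\Sigma_k'=\{(c,\sigma)\in C'\times\Sigma_k:\ p+q(c)=\pi_k(\sigma)\}.$$
Since $p\notin P_k$ and $P_k-p=P_k$, this is the double cover of the open disc $C'$ branched precisely over $C'\cap q^{-1}(P_k)$. The set $W\cap\pi^{-1}(U')$ is the fibre product of the $\Sigma_k'$ over $C'$. Lift $h$ by (L) to each $\Sigma_k'$, and extend the resulting map by the identity. We get a homeomorphism $g'$ of $\X$ that acts as $h$ on the coordinate $y_{-1}$ of the points $y\in W\cap\pi^{-1}(U')$. A curve has the same length as its coordinate in $\Sigma_{-1}$, so $g'$ is $L$-biLipschitz.

Let $y=x$ or $y\in B(x,s)$. Since $s\le\xi_1$, we have $y_{-1}\in C^+$. Thus $\Phi(y_{-1})=\pi(y)-p$, and this point is within distance $1$ of $w$. The map $T'$ translates it by $(S+2)e_1$, which keeps it in the right half-plane. Hence
\begin{equation}\label{transl2}
\pi\circ g'=\pi+(S+2)e_1\qquad\text{on }\{x\}\cup B(x,s).
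\end{equation}
The point $x'=g'(x)\in W$ therefore satisfies
$$S+2\le|\pi(x')-p|\le2S+3,\qquad|\pi(x')|\le m+S+2,\qquad\dist(\pi(x'),\Z^2)=s.$$
So Case 1 applies to $x'$. Let $g''$ be the map that it provides, and put $g=g''\circ g'$. Then $|\pi(g(x))|=s$. By \eqref{transl} for $g''$ and by (T),
$$d(g(y),g(x))\ge\min\{d(g'(y),x'),7\}\ge\min\{d(y,x)/L,7\}.$$
By \eqref{transl2} and (T), the map $g'$ is a local isometry at each point of $B(x,s)$ and sends this ball into $B(x',7)$, where $g''$ is a local isometry. This gives (4). In both cases we may take $K_0=16^{9m^2}L$.
\end{proof}

\subsection{Proof of Theorem \ref{example}}
Fix $x\in\X$. We iterate Proposition \ref{step} to move $x$ toward $o$, and we show that each point of $\X$ is distorted by only boundedly many of the steps.

Put $x^0=x$. If $\pi(x^n)=0$, stop. Otherwise let $r_n$ be the integer power of $m$ with $r_n<|\pi(x^n)|\le mr_n$. Conjugating Proposition \ref{step} by a power of $\delta$, we get a $K_0$-biLipschitz homeomorphism $g_n$ and a point $x^{n+1}=g_n(x^n)$ with $|\pi(x^{n+1})|\le r_n/2$ and
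\begin{equation}\label{lower}
d(g_n(y),x^{n+1})\ge\min\{d(y,x^n)/L,7r_n\}\qquad\text{for all }y.
\end{equation}
Moreover, $g_n$ is a local isometry at $y$ unless
\begin{equation}\label{annulus}
|\pi(x^{n+1})|\le d(y,x^n)\le6mr_n.
\end{equation}
Whenever $r_{n+1}$ is defined, it is a power of $m$ smaller than $r_n$, so $r_{n+1}\le r_n/m$. Let $f_0$ be the identity and $f_{n+1}=g_n\circ f_n$. Fix $N\in\N$ with $2^N>6mL$, and put $K_1=K_0^{N+1}$.

\smallskip
\noindent\textbf{Claim.} \emph{Every $f_n$ is $K_1$-biLipschitz.}

\begin{proof}[Proof of the Claim]
Fix $y\in\X$, and put $y^n=f_n(y)$ and $t_n=d(y^n,x^n)/r_n$. By \eqref{lower} and $m\ge2L$, as long as the iteration continues,
\begin{equation}\label{growth}
t_{n+1}\ge m\min\{t_n/L,7\}\ge\min\{2t_n,7m\}.
\end{equation}
Call $n$ \emph{bad} if $g_n$ is not a local isometry at $y^n$. Suppose that $n$ is the first bad index and that $g_{n+1}$ is defined. By \eqref{annulus},
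$$d(y^n,x^n)\ge|\pi(x^{n+1})|>r_{n+1}.$$
Then \eqref{lower} gives $t_{n+1}\ge1/L$, and \eqref{growth} gives $t_j>6m$ for all $j\ge n+1+N$. By \eqref{annulus}, none of these $j$ is bad. So there are at most $N+1$ bad indices, and each $f_n$ is $K_1$-biLipschitz in a neighborhood of $y$. Since $y$ is arbitrary and $f_n$ is a homeomorphism of a geodesic space, the Claim follows.
\end{proof}

Either $\pi(x^n)=0$ for some $n$, or $\pi(x^n)\to0$. Compose $f_n$ with the isometry that Lemma \ref{basic}(4) assigns to $x^n$, and in the second case apply (F3). We get a $K_1$-biLipschitz homeomorphism of $\X$ that sends $x$ to $o$. Thus $\X$ is $K_1^2$-biLipschitz homogeneous. Together with Lemma \ref{basic}(3), this proves (1).

Composing further with a power of $\delta$, we obtain for all $x\in\X$ and $\rho>0$ an $mK_1$-biLipschitz homeomorphism
\begin{equation}\label{allscales}
(\rho\X,x)\longrightarrow(\X,o).
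\end{equation}
By (F3) the same holds for every tangent in place of $(\rho\X,x)$. So (1) and (2) hold with $K=mK_1^2$. Since $\X$ is proper, \eqref{allscales} also shows that $\X$ is doubling. Every complete doubling space carries a doubling measure \cite{LS}.

It remains to prove (3). Consider the points $a=(\frac12,0)$, $b=(\frac12,\frac12)$ and $c=(0,\frac12)$ of $P_0$. The preimages in $\Sigma_0$ of the segments $[a,b]$ and $[b,c]$ are two circles $\alpha$ and $\alpha'$. They meet only over $b$, where they cross transversally. Their intersection number modulo $2$ is therefore $1$, and $\alpha$ is not null-homotopic in $\Sigma_0$.

Lift $[a,b]$ to $\X$ and retrace it, using the other lift in $\Sigma_0$ only. The result is a loop $\beta$ whose coordinate in $\Sigma_0$ is $\alpha$. Hence $\beta$ is not null-homotopic in $\X$, and neither are the loops $\delta^n\circ\beta$, which shrink to $o$. By (1), such loops exist in every non-empty open set. In particular, $\X$ is not a manifold. Being proper, geodesic and doubling, $\X$ is connected, locally connected, locally compact and finite-dimensional. By Theorem \ref{GMZ}, no metric space homeomorphic to $\X$ is isometrically homogeneous.\qed

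\subsection{Proof of Corollary \ref{sharp}}
For $0<\theta<1$, the space $(\X,d^\theta)$ is proper, and a doubling measure for $d$ is also doubling for $d^\theta$. By \eqref{allscales} and (F3), each tangent of $(\X,d^\theta)$ is $(mK_1)^\theta$-biLipschitz equivalent to $(\X,d^\theta)$. So the tangents are pairwise $(mK_1)^{4\theta}$-similar and are homeomorphic to $\X$. Take $\theta$ small and apply Theorem \ref{example}(3).\qed

\end{document}
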